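\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\id}{{\rm id}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sp}{{{\rm Spin}(7)}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\eps}{\varepsilon}
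\newcommand{\lb}{{[\![}}
\newcommand{\rb}{{]\!]}}
\newcommand{\ii}{{\sqrt{-1}}}
\newcommand{\n}{\nabla}

\begin{document}

\title[Minimizers of the mirror volume]{Minimizers of the mirror volume on manifolds with special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai and Yamamoto proved that deformed Donaldson--Thomas (dDT) connections minimize the mirror volume $V=\int v$, and that on a flat line bundle they are unique up to closed 1-forms.

In this paper, (1) we extend the uniqueness to non-flat line bundles over a compact $\Sp$-manifold. No hypothesis is needed unless the restricted holonomy is $G_2$ or $\Sp$. In these two cases it suffices that one solution satisfies $v<4$ or $v<2$, respectively. Consequently, every line bundle over a compact manifold with holonomy $\Sp$ has exactly one dDT connection up to gauge at large radius.

(2) On any compact oriented Riemannian manifold, we show that a critical point of $V$ with $v<2$ is the unique global minimizer up to closed 1-forms. The constant $2$ is optimal.

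(3) We prove the mirror of the special Lagrangian equality in every dimension, as conjectured by Kawai and Yamamoto. Hence deformed Hermitian Yang--Mills connections minimize $V$ among all Hermitian connections on any compact K\"ahler manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,g)$ be a compact connected oriented Riemannian manifold, $L\to X$ a Hermitian line bundle and $\Aa_0$ the space of its Hermitian connections. Write the curvature of $\n\in\Aa_0$ as $F_\n=\ii E_\n$. The \emph{mirror volume}, or Dirac--Born--Infeld action, is
\[
V(\n)=\int_X v(E_\n)\,\vol_g,\qquad v(E)=\sqrt{\det(\id_{TX}+E^\sharp)},
\]
where $g(E^\sharp u,w)=E(u,w)$. Under mirror symmetry, $V$ corresponds to the volume of submanifolds. The counterparts of calibrated submanifolds are the deformed Hermitian Yang--Mills (dHYM) connections and the deformed Donaldson--Thomas ($G_2$-dDT and $\Sp$-dDT) connections.

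Kawai and Yamamoto \cite{KY} proved a mirror of the Cayley equality and drew two conclusions from it \cite[Theorem 1.4]{KY}. On a compact $\Sp$-manifold, every $\Sp$-dDT connection minimizes $V$. If moreover $L$ is flat, the moduli space $\Mm_\Sp$ of these connections is the torus
\[
\mathcal T(X)=H^1(X,\R)/2\pi H^1(X,\Z).
\]
They obtained the same conclusions for closed $G_2$-structures and for K\"ahler manifolds of dimension 3 and 4. We strengthen these results in three directions.

\subsection{dDT connections on non-flat line bundles}

Denote by $\Hol^0$ the restricted holonomy group.

\begin{theorem}[Theorem \ref{thm:Spin7}]\label{main:Spin7}
Let $X$ be a compact connected $\Sp$-manifold and $L\to X$ any Hermitian line bundle with a $\Sp$-dDT connection $\n_0$. Assume one of the following.
\begin{enumerate}
\item $\Hol^0$ is neither $G_2$ nor $\Sp$.
\item $\Hol^0=G_2$ and $v(E_{\n_0})<4$ on $X$.
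\item $\Hol^0=\Sp$ and $v(E_{\n_0})<2$ on $X$.
\end{enumerate}
Then every $\Sp$-dDT connection of $L$ has the same curvature as $\n_0$. In particular, $\Mm_\Sp\cong\mathcal T(X)$.
\end{theorem}

The flat case is the case $v(E_{\n_0})\equiv1$. The bounds in (2) and (3) concern $\n_0$ alone, and the competing solution may have arbitrarily large curvature. Uniqueness with the constant $4$ also holds for $G_2$-dDT connections of any closed $G_2$-structure (Theorem \ref{thm:G2}). For coclosed $G_2$-structures, the moduli space can be disconnected by Lotay and Oliveira \cite{LO}.

Statement (1) was known when $L$ is holomorphic for a Calabi--Yau structure that induces the $\Sp$-structure \cite[Theorem 7.5]{KY}; see also Fowdar \cite{Fow} for hyperk\"ahler manifolds. We remove this hypothesis by choosing a K\"ahler structure adapted to $L$, which need not be compatible with the $\Sp$-structure. For ordinary $\Sp$-instantons, changes of complex structure were exploited by Mu\~noz \cite{Mun}.

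In \cite{KY2,KY3} it is proposed to count dDT connections. Theorem \ref{main:Spin7} determines their number at large radius.

\begin{corollary}[Corollary \ref{cor:large}]\label{main:large}
Let $(X,\Phi)$ be a compact connected 8-manifold with holonomy $\Sp$, and $L\to X$ any Hermitian line bundle. For all sufficiently large $r$, there is exactly one $\Sp$-dDT connection of $L$ for $r^4\Phi$ up to gauge. The same holds for $G_2$-dDT connections for $r^3\varphi$ on a compact connected 7-manifold with holonomy $G_2$.
\end{corollary}

The existence part in the $G_2$ case is due to Kawai \cite{Kaw2}, and we follow his method for $\Sp$. The main point here is that there is no other solution.

One would like to have Theorem \ref{main:Spin7} with no bound in (2) and (3). We can neither prove nor disprove this.

\subsection{Minimizers on Riemannian manifolds}

Theorem \ref{main:Spin7} (3) comes from a statement that needs no special holonomy. Let $P(E)$ be the gradient of the function $v$ at $E$, so that the critical points of $V$ are the solutions of $d^*P(E_\n)=0$. Denote by $\|\cdot\|$ the comass of a 2-form. We always have $\|P(E)\|\le v(E)/2$.

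\begin{theorem}[Theorem \ref{thm:Riem} and Proposition \ref{prop:sharp}]\label{main:Riem}
Let $\n_0$ be a critical point of $V$ on a compact oriented Riemannian manifold. Suppose that $v(E_{\n_0})<2$ everywhere, or more generally that $\|P(E_{\n_0})\|<1$ everywhere. Then $V(\n)\ge V(\n_0)$ for all $\n\in\Aa_0$, with equality only if $F_\n=F_{\n_0}$. Neither of the constants $2$ and $1$ can be increased.
\end{theorem}

Critical points of $V$ were studied by Kawai \cite{Kaw1}. On the submanifold side, Tsai and Wang \cite{TW} calibrate minimal graphs under bounds on singular values, and Chen and Lien \cite{CL} give the exact comass criterion for their form. Theorem \ref{main:Riem} can be viewed as a counterpart of these results for connections.

\subsection{The ``mirror'' of the special Lagrangian equality}

Our last result settles the conjecture in \cite[Remark 6.7]{KY}. Let $\pi^{\lb p,q\rb}$ be the projection of complex forms onto $\Lambda^{p,q}\oplus\Lambda^{q,p}$.

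\begin{theorem}[Proposition \ref{prop:SL} and Theorem \ref{thm:Kahler}]\label{main:SL}
Let $(X,\om)$ be a K\"ahler manifold of complex dimension $n$. For any $\n\in\Aa_0$,
\[
\left|\frac{(\om+F_\n)^n}{n!}\right|^2
+\sum_{k=1}^{\lfloor n/2\rfloor}2^{2k-1}
\left|\pi^{\lb n,n-2k\rb}\frac{(\om+F_\n)^{n-k}}{(n-k)!}\right|^2
=\det(\id_{TX}+E_\n^\sharp).
\]
If $X$ is compact and connected and $L$ admits a dHYM connection, then the minimizers of $V$ on $\Aa_0$ are exactly the dHYM connections.
\end{theorem}

The cases $n=3,4$ are \cite[Theorems 6.1, 6.2 and 6.4]{KY}. For general $n$, dHYM connections were known to minimize $V$ among integrable connections \cite{JY} and to be critical points on $\Aa_0$ \cite{Kaw1}.

The proof uses the Clifford action of $e^E$. This idea is not new. Calibrations are obtained from spinors by Dadok and Harvey \cite{DH}. Spinorial bounds for the Dirac--Born--Infeld action appear in Mari\~no, Minasian, Moore and Strominger \cite{MMMS} and, in general form, in Gmeiner and Witt \cite{GW}. We compute all components of the relevant spinor, which gives the conjectured identity with its coefficients.

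\subsection*{Organization of this paper}
Section \ref{sec:basic} fixes notation and lists the results of \cite{KY} that we use. Theorems \ref{main:Riem} and \ref{main:SL} are proved in Sections \ref{sec:vol} and \ref{sec:SL}. Section \ref{sec:G2} treats closed $G_2$-structures. Section \ref{sec:hol} combines these results to prove Theorem \ref{main:Spin7} and Corollary \ref{main:large}. Each of Sections \ref{sec:vol}--\ref{sec:G2} rests on one pointwise statement, which is proved in Appendix \ref{app}.

\section{Basics on the mirror volume and dDT connections}\label{sec:basic}

\subsection{Two-forms}
Let $W$ be a Euclidean vector space and $m=\lfloor\dim W/2\rfloor$. Any $E\in\Lambda^2W^*$ can be \emph{diagonalized}: in some orthonormal basis,
$E=\sum_{j=1}^m\lambda_j\om_j$ with $\om_j=e^{2j-1}\wedge e^{2j}$. The comass of $E$ is $\|E\|=\max_j|\lambda_j|$. The gradient of $v$ is given by $P(E)^\sharp=v(E)(\id-(E^\sharp)^2)^{-1}E^\sharp$. Thus
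\begin{equation}\label{eq:vP}
v(E)=v(\lambda):=\prod_j\sqrt{1+\lambda_j^2},\qquad
P(E)=\sum_jp_j(\lambda)\om_j,\qquad
p_j(\lambda):=\frac{v(\lambda)\lambda_j}{1+\lambda_j^2}.
\end{equation}
In particular, $\|P(E)\|\le v(E)/2$. The curvatures of two connections on $L$ differ by an exact form. Hence $\n$ is critical for $V$ if and only if $d^*P(E_\n)=0$ \cite[Proposition 3.2]{KY}.

\subsection{dDT connections}
We use the conventions of \cite[Section 2]{KY}. The standard $G_2$-structure on $\R^7=\R e_1\oplus\C^3$ is
\begin{equation}\label{eq:phi}
\varphi=e^1\wedge\om+{\rm Re}\,\Om,\qquad *\varphi=\tfrac12\om^2-e^1\wedge{\rm Im}\,\Om,
\end{equation}
where $\om=e^{23}+e^{45}+e^{67}$ and $\Om$ is the standard holomorphic volume form. The standard $\Sp$-structure on $\R e_0\oplus\R^7$ is $\Phi=e^0\wedge\varphi+*\varphi$. We write $\pi^k_\ell$ for the projection onto the irreducible summand $\Lambda^k_\ell\subset\Lambda^k$ of dimension $\ell$. A $G_2$- or $\Sp$-\emph{manifold} is one whose structure is parallel.

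A connection $\n$ is \emph{$G_2$-dDT} if $E=E_\n$ satisfies
\begin{equation}\label{eq:G2}
E\wedge*\varphi=\tfrac16E^3.
\end{equation}
It is \emph{$\Sp$-dDT} if
\begin{equation}\label{eq:Spin7}
\pi^2_7\left(E-\tfrac16*E^3\right)=0,\qquad\pi^4_7(E^2)=0.
\end{equation}
Where $*E^4/24\ne1$, the first equation of \eqref{eq:Spin7} implies the second (\cite{KY3}; see \cite[Section 4.1]{KY}). The moduli spaces $\Mm_{G_2}$ and $\Mm_\Sp$ are the quotients of the solution sets by the unitary gauge group.

\begin{theorem}[{\cite[Theorems 4.2, 4.4, 7.1 and Lemma 4.1]{KY}}]\label{thm:KY}
Let all manifolds be compact and connected.
\begin{enumerate}
\item For a 2-form $E$ on $\R^8$, the number $z_\Phi(E)=1-\frac12*(E^2\wedge\Phi)+\frac1{24}*E^4$ satisfies $|z_\Phi(E)|\le v(E)$.
\item On a $\Sp$-manifold, $Z_\Phi(L)=\int_Xz_\Phi(E_\n)\vol_g$ does not depend on $\n$. We have $V(\n)\ge|Z_\Phi(L)|$, with equality if and only if $\n$ is $\Sp$-dDT.
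\item Let $Y$ be a $G_2$-manifold. A $\Sp$-dDT connection on a line bundle pulled back to $S^1\times Y$ is the pullback of a $G_2$-dDT connection plus a closed 1-form.
\item The connections with a given curvature, taken modulo gauge, form a copy of $\mathcal T(X)$.
\end{enumerate}
\end{theorem}

By (4), a nonempty moduli space is $\mathcal T(X)$ as soon as all solutions have the same curvature.

\section{The volume functional}\label{sec:vol}

The function $v$ is not convex when $\dim W\ge4$. It nevertheless lies above many of its tangent planes. The following is proved in Appendix \ref{app:tangent}.

\begin{proposition}\label{prop:tangent}
Let $E\in\Lambda^2W^*$ satisfy $\|P(E)\|\le1$. Then
\[
v(E')\ge v(E)+\la P(E),E'-E\ra\qquad\text{for all }E'\in\Lambda^2W^*.
\]
If $\|P(E)\|<1$, the inequality is strict for $E'\ne E$.
\end{proposition}

\begin{theorem}\label{thm:Riem}
Let $X$ be a compact oriented Riemannian manifold and $\n_0$ a critical point of $V$.
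\begin{enumerate}
\item If $\|P(E_{\n_0})\|\le1$ on $X$, then $\n_0$ is a global minimizer of $V$.
\item If $\|P(E_{\n_0})\|<1$ on $X$, in particular if $v(E_{\n_0})<2$, then every minimizer has the same curvature as $\n_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\n=\n_0+\ii a$, integrating Proposition \ref{prop:tangent} gives
\[
V(\n)-V(\n_0)\ge\la P(E_{\n_0}),da\ra_{L^2}=\la d^*P(E_{\n_0}),a\ra_{L^2}=0.
\]
Under the assumption of (2), the inequality is strict unless $da=0$.
\end{proof}

\begin{proposition}\label{prop:sharp}
For every $\mu>1$, there is a Hermitian line bundle over a compact Riemannian 5-manifold which has
\begin{enumerate}
\item a critical point of $V$ with $v\equiv1+\mu^2$ and $\|P\|\equiv\mu$ that is not a minimizer, and
\item two minimizers with $v\equiv2\mu$ and $\|P\|\equiv1$ whose curvatures are different.
\end{enumerate}
Letting $\mu\to1$, we see that the constants in Theorem \ref{thm:Riem} are optimal.
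\end{proposition}

\begin{proof}
Give $T^4=\R^4/\Z^4$ the metric $g_0=(2\pi/\mu)\sum(dx^j)^2$. The forms $\om_1=(2\pi/\mu)dx^1\wedge dx^2$ and $\om_2=(2\pi/\mu)dx^3\wedge dx^4$ have unit length. There is a circle bundle $X\to T^4$ with a constant multiple $\eta$ of a connection form such that $d\eta=\om_1-\om_2$. Set $g=g_0+\eta^2$. The form $\om_1+\om_2$ is coclosed on $X$, since its Hodge dual is $\eta\wedge(\om_1+\om_2)$ and $(\om_1-\om_2)\wedge(\om_1+\om_2)=0$.

Pull back from $T^4$ a line bundle with a connection $\n_0$ such that $E_{\n_0}=\mu(\om_1+\om_2)$. For $\n_t=\n_0+\ii t\eta$, we have
\[
E_{\n_t}=(\mu+t)\om_1+(\mu-t)\om_2.
\]
By \eqref{eq:vP}, $v=1+\mu^2$ and $P=\mu(\om_1+\om_2)$ at $t=0$. At $t=\pm\sqrt{\mu^2-1}$, we get $v=2\mu$ and $P=\om_1+\om_2$. Hence all three connections are critical. The last two are minimizers by Theorem \ref{thm:Riem} (1). The first is not, since $1+\mu^2>2\mu$.
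\end{proof}

\section{The ``mirror'' of the special Lagrangian equality}\label{sec:SL}

Let $(X,\om)$ be a K\"ahler manifold of complex dimension $n$. For a real 2-form $E$, define $\zeta(E)$ by $(\om+\ii E)^n=\zeta(E)\om^n$. A connection $\n$ is \emph{dHYM} if $E_\n$ has type $(1,1)$ and ${\rm Im}(e^{-\ii\theta}\zeta(E_\n))=0$ for some constant $\theta\in\R$. The following is proved in Appendix \ref{app:SL}.

\begin{proposition}\label{prop:SL}
For any real 2-form $E$ on $\C^n$, we have
\begin{equation}\label{eq:SL}
v(E)^2=|\zeta(E)|^2+\sum_{k=1}^{\lfloor n/2\rfloor}2^{2k-1}
\left|\pi^{\lb n,n-2k\rb}\frac{(\om+\ii E)^{n-k}}{(n-k)!}\right|^2.
\end{equation}
Moreover, $v(E)=|\zeta(E)|$ if and only if $E$ has type $(1,1)$.
\end{proposition}

\begin{remark}
In \cite[Remark 6.7]{KY}, the exponent of $\om+F_\n$ is printed as $\lfloor n/2\rfloor-k$. The degree of the projection shows that $n-k$ is meant.
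\end{remark}

\begin{theorem}\label{thm:Kahler}
Let $X$ be a compact connected K\"ahler manifold and set
\[
Z_\om(L)=\frac1{n!}\left([\om]-2\pi\ii c_1(L)\right)^n\cdot[X].
\]
Then $V(\n)\ge|Z_\om(L)|$ for every $\n\in\Aa_0$, with equality if and only if $\n$ is dHYM. All connections that attain equality have the same curvature.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:SL},
\[
V(\n)\ge\int_X|\zeta(E_\n)|\vol_g\ge\left|\int_X\zeta(E_\n)\vol_g\right|=|Z_\om(L)|.
\]
The first inequality is an equality if and only if $E_\n$ has type $(1,1)$. In that case $|\zeta(E_\n)|\ge1$, and the second is an equality if and only if $\zeta(E_\n)$ has constant argument. As $X$ is connected, this is the dHYM condition.

The last statement is the uniqueness theorem of Jacob and Yau \cite[Theorem 1.1]{JY}; see also \cite[Theorem 1.2]{KY2}. We recall the argument. Let $E_0,E_1$ come from two dHYM connections. By the $\partial\bar\partial$-lemma, $E_1=E_0+\ii\partial\bar\partial u$ for a real function $u$. Set $\Theta(E)=\sum_j\arctan\lambda_j$, where $\lambda_j$ are the eigenvalues of $E$ with respect to $\om$. Both $\Theta(E_0)$ and $\Theta(E_1)$ are constant. Comparing them at a maximum and a minimum of $u$ shows that they are equal. Integrating the derivative of $\Theta$ from $E_0$ to $E_1$ gives a linear elliptic equation for $u$ with no zeroth order term. Hence $u$ is constant.
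\end{proof}

\section{Uniqueness for closed $G_2$-structures}\label{sec:G2}

For a 2-form $\beta$ on $\R^7$, set
\[
q(\beta)=-\tfrac12*(\beta^2\wedge\varphi)=\tfrac12|\pi^2_{14}\beta|^2-|\pi^2_7\beta|^2.
\]
This quadratic form is indefinite. The next statement, proved in Appendix \ref{app:G2}, says that it is positive on certain chords of the solution set of \eqref{eq:G2}.

\begin{proposition}\label{prop:chord}
Let $E,E'\in\Lambda^2(\R^7)^*$ be solutions of \eqref{eq:G2}.
\begin{enumerate}
\item We have $1+q(E)=\pm v(E)$. The sign is $+$ if $v(E)<8$.
\item If $v(E)<4$, $1+q(E')>0$ and $E'\ne E$, then $q(E'-E)>0$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:G2}
Let $X$ be a compact connected 7-manifold with a closed $G_2$-structure $\varphi$. Suppose that $L$ has a $G_2$-dDT connection $\n_0$ with $v(E_{\n_0})<4$ on $X$. Then every $G_2$-dDT connection $\n$ of $L$ has the same curvature as $\n_0$, and $\Mm_{G_2}\cong\mathcal T(X)$.
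\end{theorem}

\begin{proof}
The form $\beta=E_\n-E_{\n_0}$ is exact and $d\varphi=0$. By Stokes' theorem,
\[
\int_X(1+q(E_\n))\vol_g=\int_X(1+q(E_{\n_0}))\vol_g,\qquad\int_Xq(\beta)\vol_g=0.
\]
By Proposition \ref{prop:chord} (1), $1+q(E_{\n_0})$ is positive and $1+q(E_\n)$ never vanishes. The first equation and the connectedness of $X$ give $1+q(E_\n)>0$. By Proposition \ref{prop:chord} (2), $q(\beta)>0$ wherever $\beta\ne0$. The second equation now forces $\beta=0$.
\end{proof}

The constant $4$ is optimal in Proposition \ref{prop:chord} (Remark \ref{rem:four}). We do not know whether it is optimal in Theorem \ref{thm:G2}.

\section{Holonomy reductions}\label{sec:hol}

Let $(X,\Phi)$ be a compact connected $\Sp$-manifold. It is Ricci-flat, so a finite cover of $X$ is isometric to the product of a flat torus and a compact simply connected manifold \cite[Chapter 6]{Bes}. We call such a cover \emph{split}. Its holonomy group is $\Hol^0$, which by \cite[Section 10.5]{Joy} is one of
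\begin{equation}\label{eq:list}
\{1\},\quad\SU(2),\quad\SU(2)\times\SU(2),\quad{\rm Sp}(2),\quad\SU(3),\quad\SU(4),\quad G_2,\quad\Sp.
\end{equation}
In the first four cases, the de Rham theorem shows that a split cover is a product of an even-dimensional flat torus and irreducible simply connected hyperk\"ahler manifolds. Either kind of factor may be absent.

\subsection{Reduction from $\Sp$ to K\"ahler geometry}

We first replace a cohomology class by a 2-form on a single tangent space.

\begin{lemma}\label{lem:model}
Let $M$ be a product of an even-dimensional flat torus and compact irreducible simply connected hyperk\"ahler manifolds. Fix $x\in M$ and $\alpha\in H^2(M,\R)$. Then there is $E_*\in\Lambda^2T_x^*M$ with the following properties.
\begin{enumerate}
\item $E_*$ has type $(1,1)$ for some parallel orthogonal complex structure on $M$.
\item For every parallel form $\rho$, we have
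\[
\int_Me^\alpha\wedge\rho=\Vol(M)\,*\!\left(e^{E_*}\wedge\rho_x\right)_{\rm top},
\]
where the subscript denotes the part of top degree.
\end{enumerate}
\end{lemma}

\begin{proof}
At most one factor has $b^1\ne0$, so $\alpha$ is a sum of classes on the factors. The holonomy group is the product of those of the factors, so every parallel form is a sum of products of parallel forms on the factors. It is therefore enough to treat one factor and add the resulting 2-forms. On a torus, take the constant representative of $\alpha$. Then (2) is clear, and (1) follows by diagonalizing it.

Let $M$ be irreducible hyperk\"ahler of real dimension $4m$. For $t\in\R^3$, set $\om_t=t_1\om_I+t_2\om_J+t_3\om_K$. By Beauville and Fujiki \cite{Bea,Fuj}, there is a quadratic form $Q$ on $H^2(M,\R)$ of signature $(3,b^2-3)$, positive on K\"ahler classes, such that after a normalization
\begin{equation}\label{eq:Fujiki}
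\int_M\frac{\gamma^{2m}}{(2m)!}=\Vol(M)\,Q(\gamma)^m\qquad\text{for all }\gamma\in H^2(M,\R).
\end{equation}
This gives $Q([\om_t])=|t|^2$, so $Q$ is negative definite on the orthogonal complement of the classes $[\om_t]$. Write $\alpha=[\om_u]+\alpha'$ with $\alpha'$ in this complement, and write $Q(\alpha')=-y^2$.

Split $T_xM$ orthogonally into $m$ quaternionic lines. On each line, $\om_I,\om_J,\om_K$ are orthogonal self-dual forms of length $\sqrt2$. Choose an anti-self-dual form of length $\sqrt2$ on each line, and let $\sigma$ be their sum. Then $\sigma^\sharp$ commutes with $I,J,K$. Set
\[
E_*=\om_u+y\sigma.
\]
This form has type $(1,1)$ for the complex structure in the direction of $u$, or for $I$ if $u=0$. This proves (1).

On each quaternionic line, $(E_*+\om_t)^2/2$ is $|u+t|^2-y^2$ times the volume form. Therefore
\[
*\frac{(E_*+\om_t)^{2m}}{(2m)!}=(|u+t|^2-y^2)^m=Q(\alpha+[\om_t])^m.
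\]
By \eqref{eq:Fujiki}, (2) holds for $\rho=e^{\om_t}$. Comparing coefficients in $t$, it holds for all polynomials in $\om_I,\om_J,\om_K$. By the first fundamental theorem of invariant theory for the symplectic group, these are all the ${\rm Sp}(m)$-invariant forms (see \cite{Fuj}).
\end{proof}

\begin{proposition}\label{prop:compare}
Suppose that $X$ is split and its holonomy is neither $G_2$ nor $\Sp$. For every line bundle $L$, there is a parallel orthogonal complex structure whose K\"ahler form $\om$ satisfies $|Z_\Phi(L)|\le|Z_\om(L)|$.
\end{proposition}

\begin{proof}
In the first four cases of \eqref{eq:list}, apply Lemma \ref{lem:model} to $\alpha=[E_\n]$, and let $\om$ be given by part (1). Both $Z_\Phi(L)$ and $Z_\om(L)$ have the form $\int_Xe^\alpha\wedge\rho$ with $\rho$ a parallel complex form. By part (2), Theorem \ref{thm:KY} (1) and Proposition \ref{prop:SL},
\[
\frac{|Z_\Phi(L)|}{\Vol(X)}=|z_\Phi(E_*)|\le v(E_*)=|\zeta(E_*)|=\frac{|Z_\om(L)|}{\Vol(X)}.
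\]
The orientation induced by $\om$ does not affect these absolute values.

Suppose that the holonomy is $\SU(3)$ or $\SU(4)$. A nontrivial irreducible real representation of either group has dimension $6$ or at least $8$. Hence the holonomy fixes a nonzero vector of $\Lambda^2_7$. Since $\Sp$ is transitive on the spheres in $\Lambda^2_7$, we obtain a parallel Calabi--Yau structure $(\om,\Om)$ with $\Phi=\om^2/2+{\rm Re}\,\Om$.

The space of parallel real 2-forms has dimension at most $2$ and contains $\om$. So there is no nonzero parallel $(2,0)$-form, and $H^{2,0}(X)=0$ by Bochner's theorem. Thus $c_1(L)$ has type $(1,1)$ and $c_1(L)^2\cup[{\rm Re}\,\Om]=0$. As in the proof of \cite[Theorem 7.5]{KY}, this gives $Z_\Phi(L)={\rm Re}\,Z_\om(L)$.
\end{proof}

\subsection{The moduli space}

\begin{theorem}\label{thm:Spin7}
Let $X$ be a compact connected $\Sp$-manifold. Set $\kappa=2$ if $\Hol^0=\Sp$, $\kappa=4$ if $\Hol^0=G_2$, and $\kappa=\infty$ otherwise. If $\n_0$ and $\n$ are $\Sp$-dDT connections of $L$ and $v(E_{\n_0})<\kappa$ on $X$, then $F_\n=F_{\n_0}$.
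\end{theorem}

\begin{proof}
The hypotheses lift to finite covers and the conclusion descends. So we may assume that $X$ is split.

If $\kappa=\infty$, take $\om$ from Proposition \ref{prop:compare}. It depends only on $L$. By Theorems \ref{thm:KY} (2) and \ref{thm:Kahler},
\[
V(\n)=|Z_\Phi(L)|\le|Z_\om(L)|\le V(\n),
\]
and likewise for $\n_0$. Both connections attain equality in Theorem \ref{thm:Kahler}, so their curvatures agree.

If $\Hol^0=G_2$, then $X=S^1\times Y$, where $Y$ is simply connected. Contracting $\Phi$ with the unit vector field of $S^1$ gives a parallel $G_2$-structure on $Y$ that induces $\Phi$. Since $H^2(X,\Z)=H^2(Y,\Z)$, the bundle $L$ is a pullback from $Y$. By Theorem \ref{thm:KY} (3), both curvatures are pulled back from those of $G_2$-dDT connections. Pullback does not change $v$, so Theorem \ref{thm:G2} applies.

If $\Hol^0=\Sp$, both connections minimize $V$ by Theorem \ref{thm:KY} (2), and Theorem \ref{thm:Riem} (2) applies.
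\end{proof}

\subsection{The large radius limit}

\begin{corollary}\label{cor:large}
Let $L$ be a Hermitian line bundle over a compact connected manifold, and let $r$ be sufficiently large, depending on $L$ and the given structure.
\begin{enumerate}
\item If the base is a $\Sp$-manifold $(X,\Phi)$ with $\Hol^0=G_2$ or $\Sp$, then $\Mm_\Sp\cong\mathcal T(X)$ for $r^4\Phi$. This is one point if $\Hol^0=\Sp$.
\item If the base is a 7-manifold $(Y,\varphi)$ with holonomy $G_2$, then $\Mm_{G_2}$ is one point for $r^3\varphi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\psi$ be the parallel spinor of $\Phi$. Clifford multiplication on $\psi$ identifies $T^*X$ and $\R\oplus\Lambda^2_7$ with the two half-spinor bundles. The Dirac operator sends $a\cdot\psi$ to $(d^*a+\pi^2_7da)\cdot\psi$. Hence $(d^*,\pi^2_7d)$ is elliptic, and by the Lichnerowicz formula its cokernel consists of parallel sections. Both $G_2$ and $\Sp$ act irreducibly on $\Lambda^2_7$, so these sections are the constant functions. Therefore, for $0<\gamma<1$,
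\[
\pi^2_7d:\{a\in C^{2,\gamma}(T^*X)\mid d^*a=0\}\to C^{1,\gamma}(\Lambda^2_7)
\]
is surjective with finite-dimensional kernel. In particular, $L$ has a smooth connection with curvature $\ii E_0$ such that $\pi^2_7E_0=0$.

For $r^4\Phi$ and $s=r^{-4}$, the first equation of \eqref{eq:Spin7} for $E_0+da$ reads
\[
\pi^2_7\left(da-\frac s6*(E_0+da)^3\right)=0,
\]
where $*$ is the Hodge star of $\Phi$. For small $s$, the implicit function theorem gives coclosed solutions $a_s$ that tend to $0$ in $C^{2,\gamma}$. Together with $d^*a=0$, the equation is elliptic at $a_s$ for small $s$, so $a_s$ is smooth.

Measured in the metric $r^2g$, the form $E=E_0+da_s$ tends to zero uniformly as $r\to\infty$. For large $r$ we thus have $*E^4/24\ne1$ and $v(E)<2$ in this metric. The first condition makes the connection $\Sp$-dDT, and the second allows us to apply Theorem \ref{thm:Spin7}. If $\Hol^0=\Sp$, then $b^1(X)=0$ by Bochner's theorem. This proves (1).

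For (2), apply this construction to $S^1\times Y$. Theorem \ref{thm:KY} (3) gives a $G_2$-dDT connection for $r^3\varphi$ with $v<2$. We conclude by Theorem \ref{thm:G2} and $b^1(Y)=0$.
\end{proof}

\appendix

\section{The proof of Propositions \ref{prop:tangent}, \ref{prop:SL} and \ref{prop:chord}}\label{app}

\subsection{The Riemannian case}\label{app:tangent}

The map $p=(p_1,\dots,p_m):\R^m\to\R^m$ of \eqref{eq:vP} is the gradient of $v(\lambda)$.

\begin{lemma}\label{lem:p}
\begin{enumerate}
\item For $0\le\delta<1$, we have $v(\lambda)-\delta\sum_j|\lambda_j|\to\infty$ as $|\lambda|\to\infty$.
\item Every $c\in(-1,1)^m$ has exactly one preimage under $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a given $\lambda$, number the coordinates so that $|\lambda_1|$ is largest, and set $w=\prod_{j\ge2}(1+\lambda_j^2)^{1/2}$. Then $v\ge w|\lambda_1|$ and $\sum_j|\lambda_j|\le w(|\lambda_1|+m)$. Hence
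\[
v(\lambda)-\delta\sum_j|\lambda_j|\ge w\left((1-\delta)|\lambda_1|-m\right).
\]
As $w\ge1$, this proves (1).

The preimages of $c$ are the critical points of $f(\lambda)=v(\lambda)-c\cdot\lambda$. We claim that each of them is a nondegenerate local minimum. The Hessian of $f$, evaluated on the vector with entries $(1+\lambda_j^2)x_j$, equals $v(\lambda)h(x)$, where
\[
h(x)=\sum_j(1-\lambda_j^2)x_j^2+\Big(\sum_j\lambda_jx_j\Big)^2.
\]
This is positive definite if $|\lambda_1|<1$.

Suppose that $|\lambda_1|\ge1$, and set $N=\sum_{j\ge2}\lambda_j^2$. At a critical point,
\[
1>c_1^2=\frac{\lambda_1^2w^2}{1+\lambda_1^2}\ge\frac{\lambda_1^2(1+N)}{1+\lambda_1^2},
\]
so $\lambda_1^2N<1$. Put $s=\sum_{j\ge2}\lambda_jx_j$. Using $s^2\le N\sum_{j\ge2}x_j^2$ and $\lambda_j^2\le N$ for $j\ge2$, we obtain
\begin{align*}
h(x)&=(x_1+\lambda_1s)^2-(\lambda_1^2-1)s^2+\sum_{j\ge2}(1-\lambda_j^2)x_j^2\\
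&\ge(x_1+\lambda_1s)^2+(1-\lambda_1^2N)\sum_{j\ge2}x_j^2.
\end{align*}
This proves the claim.

By (1), $f$ is proper and bounded below. Its critical points are isolated, so every trajectory of its negative gradient flow converges to one of them. By the claim, their basins of attraction are open. These basins are disjoint and cover the connected space $\R^m$. Hence there is exactly one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tangent}]
Write $P=P(E)$, and suppose first that $\|P\|<1$. If $E'$ has diagonal entries $\lambda_j$, then $|\la P,E'\ra|\le\|P\|\sum_j|\lambda_j|$. By Lemma \ref{lem:p} (1), the function $E'\mapsto v(E')-\la P,E'\ra$ attains its minimum. Every minimum point satisfies $P(E')=P$. It remains to show that this forces $E'=E$.

Diagonalize $E$ and $E'$, in possibly different bases, with nonnegative entries $\mu$ and $\lambda$. Both $p(\mu)$ and $p(\lambda)$ list the nonnegative diagonal entries of $P$. After reordering, $p(\lambda)=p(\mu)=:c$, so $\lambda=\mu$ by Lemma \ref{lem:p} (2).

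Since $p$ commutes with permutations, the same lemma shows that $c_i=c_j$ implies $\mu_i=\mu_j$. Also $c_j=0$ implies $\mu_j=0$. So there is a polynomial $\chi$ with $\chi(-c_j^2)c_j=\mu_j$ for all $j$. Computing in each of the two bases, we find
\[
E^\sharp=\chi\big((P^\sharp)^2\big)P^\sharp=(E')^\sharp.
\]

Finally, suppose that $\|P(E)\|=1$. If $\mu_j\ne0$, then $|p_j(t\mu)|$ is strictly increasing in $t>0$. Hence $\|P(tE)\|<1$ for $0<t<1$. Apply the inequality to $tE$ and let $t\to1$.
\end{proof}

\subsection{The special Lagrangian case}\label{app:SL}

\begin{proof}[Proof of Proposition \ref{prop:SL}]
Let $\theta^j=(e^{2j-1}+\ii e^{2j})/\sqrt2$ be a unitary coframe of $\C^n$, so that $\om=\sum_j\om_j$ with $\om_j=e^{2j-1}\wedge e^{2j}$. Let $S$ be the complex exterior algebra on $n$ generators, with its orthonormal basis $\xi_A$ indexed by $A\subset\{1,\dots,n\}$. Let $\epsilon_j$ be multiplication by the $j$th generator and $\iota_j$ its adjoint. Set
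\[
c(e^{2j-1})=\epsilon_j-\iota_j,\qquad c(e^{2j})=\ii(\epsilon_j+\iota_j).
\]
These operators are skew-Hermitian, anticommute and have square $-1$. Extend $c$ to all complex forms by linearity and antisymmetrization. Then $c(\beta\wedge\gamma)=c(\beta)c(\gamma)$ whenever $\beta$ and $\gamma$ are forms on mutually orthogonal real subspaces.

Diagonalize $E=\sum_j\lambda_jf^{2j-1}\wedge f^{2j}$ in an orthonormal coframe, which need not be adapted to the complex structure. Then
\begin{equation}\label{eq:U}
U:=c(e^{-E})=\prod_j\left(1-\lambda_jc(f^{2j-1})c(f^{2j})\right).
\end{equation}
The $j$th factor is $(1+\lambda_j^2)^{1/2}$ times a unitary operator. Hence $|U\xi_\emptyset|=v(E)$.

We now compute $U\xi_\emptyset$ in the unitary coframe. The monomials $\bar\theta^A\wedge\theta^B\wedge\om_K$ with $A,B,K$ pairwise disjoint form an orthonormal basis of the complex forms, where $\om_K=\bigwedge_{j\in K}\om_j$. We have
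\[
c(\bar\theta^j)=\sqrt2\epsilon_j,\qquad c(\theta^j)=-\sqrt2\iota_j,\qquad c(\om_j)\xi_\emptyset=-\ii\xi_\emptyset.
\]
So a monomial annihilates $\xi_\emptyset$ if $B\ne\emptyset$. If $B=\emptyset$, it sends $\xi_\emptyset$ to $2^{|A|/2}(-\ii)^{|K|}\xi_A$.

Let $a_{A,K}$ be the coefficient of $\bar\theta^A\wedge\om_K$ in $e^E$. It vanishes unless $|A|=2k$ is even, and then it is homogeneous of degree $k+|K|$ in $E$. Therefore
\begin{equation}\label{eq:Uxi}
U\xi_\emptyset=\sum_k(-2)^k\sum_{|A|=2k}b_A\xi_A,\qquad\text{where }b_A=\sum_K(\ii)^{|K|}a_{A,K}.
\end{equation}

The product $e^\om\wedge\bar\theta^A\wedge\theta^B\wedge\om_K$ has a term of antiholomorphic degree $n$ only if $B=\emptyset$. That term is $\bar\theta^A\wedge\om_{A^c}$, where $A^c$ is the complement of $A$. Thus the $(n-2k,n)$-part of $e^{\om+\ii E}$ is
\begin{equation}\label{eq:part}
\pi^{n-2k,n}\frac{(\om+\ii E)^{n-k}}{(n-k)!}=(\ii)^k\sum_{|A|=2k}b_A\,\bar\theta^A\wedge\om_{A^c}.
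\end{equation}
Taking norms in \eqref{eq:Uxi} and \eqref{eq:part}, we obtain
\begin{equation}\label{eq:half}
v(E)^2=\sum_{k=0}^{\lfloor n/2\rfloor}4^k\left|\pi^{n-2k,n}\frac{(\om+\ii E)^{n-k}}{(n-k)!}\right|^2.
\end{equation}
Replacing $E$ by $-E$ and conjugating gives the same formula with $\pi^{n,n-2k}$. The average of the two formulas is \eqref{eq:SL}.

If $E$ has type $(1,1)$, the terms with $k\ge1$ vanish, so $v(E)=|\zeta(E)|$. Conversely, suppose that $v(E)=|\zeta(E)|$. By \eqref{eq:Uxi}--\eqref{eq:half}, $U\xi_\emptyset$ is a nonzero multiple of $\xi_\emptyset$. Identify vectors with covectors. Checking one factor of \eqref{eq:U} at a time gives
\[
U\,c(u+E^\sharp u)=c(u-E^\sharp u)\,U.
\]
That is, $Uc(u)=c(Ru)U$ for $R=(\id-E^\sharp)(\id+E^\sharp)^{-1}$. Hence $R$ preserves the space $\{u\mid c(u)\xi_\emptyset=0\}=\Lambda^{1,0}$. So does $E^\sharp=(\id-R)(\id+R)^{-1}$, which means that $E$ has type $(1,1)$.
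\end{proof}

\subsection{The $G_2$ case}\label{app:G2}

Set $\om_1=e^{23}$, $\om_2=e^{45}$ and $\om_3=e^{67}$, and identify their span $\hh$ with $\R^3$. By \eqref{eq:phi},
\[
q(x)=-(x_1x_2+x_2x_3+x_3x_1)\qquad\text{for }x\in\hh.
\]
The vector $\om=(1,1,1)=i(e_1)\varphi$ lies in $\Lambda^2_7$. Its orthogonal complement in $\hh$ is a Cartan subalgebra of $\Lambda^2_{14}=\mathfrak g_2$.

Let $\Gamma=S_3\times\{\pm1\}$ act on $\hh$ by permutations and an overall sign. Each element of $\Gamma$ is induced by an element of $G_2$: the permutations come from $\SU(3)$, and the sign comes from complex conjugation combined with $e_1\mapsto-e_1$. On the Cartan subalgebra, $\Gamma$ is the Weyl group.

\begin{lemma}\label{lem:normal}
Every solution $E$ of \eqref{eq:G2} is $G_2$-conjugate to $(\tan a_1,\tan a_2,\tan a_3)\in\hh$, where $|a_j|<\pi/2$ and $\sum_ja_j\in\{0,\pm\pi\}$. Moreover, $1+q(E)=v(E)\cos(\sum_ja_j)$.
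\end{lemma}

\begin{proof}
A 2-form on $\R^7$ has a nonzero kernel, and $G_2$ is transitive on $S^6$. So we may assume that $i(e_1)E=0$. The part of \eqref{eq:G2} containing $e^1$ then says $E\wedge{\rm Im}\,\Om=0$. Thus $E$ has type $(1,1)$ on $\C^3$, and $\SU(3)$ moves it to some $\mu\in\hh$. The rest of \eqref{eq:G2} says $\mu_1+\mu_2+\mu_3=\mu_1\mu_2\mu_3$. With $a_j=\arctan\mu_j$, we get
\[
v(E)e^{\ii(a_1+a_2+a_3)}=\prod_j(1+\ii\mu_j)=1+q(E)\in\R.\qedhere
\]
\end{proof}

We next treat two solutions that both lie in $\hh$.

\begin{lemma}\label{lem:diag}
Let $a\ne b$ be points of $(-\pi/2,\pi/2)^3$ with $\sum_ja_j=\sum_jb_j=0$ and $\prod_j\cos a_j>1/4$. Then $\beta=(\tan b_j-\tan a_j)_j$ satisfies $q(\beta)>0$.
\end{lemma}

\begin{proof}
Consider the bilinear form on $\R^3$
\[
B(x,y)=\Big(\sum_jx_j\Big)\Big(\sum_jy_j\Big)-2\sum_jx_jy_j.
\]
It has signature $(1,2)$. The vector $\mathbf 1=(1,1,1)$ is timelike, and $B(\mathbf 1,y)=\sum_jy_j$. For any three angles $d_j$ with sum zero, put $s_j=\sin d_j$ and $t_j=s_j^2$. For $\{i,j,k\}=\{1,2,3\}$, the addition formulas give
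\begin{gather}
t_i+t_j-t_k=-2s_is_j\cos d_k,\qquad B(t,t)=4t_1t_2t_3,\label{eq:trig1}\\
\sum_j\sin2d_j=-4s_1s_2s_3,\qquad 3-2\sum_jt_j=4\prod_j\cos d_j-1.\label{eq:trig2}
\end{gather}

From now on, take $d_j=b_j-a_j$. Set $y_j=\sin^2a_j$ and $x=\mathbf 1-y$. We have $\beta_j=s_j/(\cos a_j\cos b_j)$ and
\[
\cos a_k\cos b_k=x_k\cos d_k-\tfrac12s_k\sin2a_k.
\]
Using \eqref{eq:trig1} for $d$ and \eqref{eq:trig2} for $a$, we obtain
\begin{equation}\label{eq:qB}
\begin{split}
2q(\beta)\prod_j\cos a_j\cos b_j
&=-2\sum_{\rm cyclic}s_is_j\cos a_k\cos b_k\\
&=B(x,t)-4\prod_js_j\sin a_j.
\end{split}
\end{equation}
Applying \eqref{eq:trig1} and \eqref{eq:trig2} to $a$ also gives
\[
B(x,x)=3-2\sum_jy_j+B(y,y)=\Big(4\prod_j\cos a_j-1\Big)+4y_1y_2y_3>4y_1y_2y_3.
\]

Thus $x$ is timelike. The vector $t$ is nonzero and $B(t,t)\ge0$. Both have positive coordinate sum, so $B(x,t)>0$. If $s_1s_2s_3=0$, the lemma now follows from \eqref{eq:qB}. Otherwise we use the reverse Cauchy--Schwarz inequality for $B$, which is the Neuberg--Pedoe inequality for two triangles:
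\[
B(x,t)^2\ge B(x,x)B(t,t)>16\prod_jy_jt_j.
\]
Again \eqref{eq:qB} is positive.
\end{proof}

In general, two solutions cannot be moved into $\hh$ simultaneously. We get around this by extending an inequality for the Cartan subalgebra to the larger space $\hh$.

\begin{lemma}\label{lem:orbit}
For $x,y\in\hh$ and $g\in G_2$, we have $\la x,gy\ra\le\max_{w\in\Gamma}\la x,wy\ra$.
\end{lemma}

\begin{proof}
The vectors $\rho=(1,0,-1)$ and $\varpi=(1,1,-2)$ span a closed Weyl chamber. After moving $x$ and $y$ by $\Gamma$ and changing $g$, we may write
\[
x=A_1\rho+A_2\varpi+A_3\om,\qquad y=B_1\rho+B_2\varpi+B_3\om
\]
with $A_1,A_2,B_1,B_2\ge0$. By Kostant's convexity theorem \cite{Kos}, $\la\xi,g\eta\ra\le\la\xi,\eta\ra$ for $\xi,\eta$ in the same closed chamber. We use this for the pairs $(\rho,\rho)$, $(\rho,\varpi)$ and $(\varpi,\rho)$.

For the pair $(\varpi,\varpi)$ we need a finer bound. Set $t=\la\om,g\om\ra/3\in[-1,1]$. Since $3\om_3=\om-\varpi$ and $\Lambda^2_7\perp\Lambda^2_{14}$,
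\[
\la\om,g\om_3\ra=t,\qquad9\la\om_3,g\om_3\ra=3t+\la\varpi,g\varpi\ra.
\]
The form $2\om_3-\om=(-1,-1,1)$ has comass $1$, and $g\om_3$ is a decomposable unit form. Hence $2\la\om_3,g\om_3\ra-t\le1$, that is, $\la\varpi,g\varpi\ra\le(9+3t)/2$. Altogether,
\[
\la x,gy\ra\le A_1B_1|\rho|^2+(A_1B_2+A_2B_1)\la\rho,\varpi\ra+A_2B_2\frac{9+3t}2+3A_3B_3t.
\]

The right hand side is affine in $t$, so it is largest at $t=1$ or $t=-1$. At $t=1$ it equals $\la x,y\ra$. Define $\tau\in\Gamma$ by $\tau(z_1,z_2,z_3)=-(z_3,z_2,z_1)$. Then $\tau\rho=\rho$, $\tau\om=-\om$ and $\la\varpi,\tau\varpi\ra=3$. So the value at $t=-1$ is $\la x,\tau y\ra$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chord}]
By Lemma \ref{lem:normal}, $1+q(E)=\pm v(E)$, and the sign is negative only if $\sum_ja_j=\pm\pi$. In that case the concavity of $\log\cos$ gives $1/v(E)=\prod_j\cos a_j\le1/8$. This proves (1).

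For (2), we may assume by Lemma \ref{lem:normal} that $E\in\hh$ and $E'=gy$ with $y\in\hh$ and $g\in G_2$. By the hypotheses and (1), the angles of $E$ and of $y$ both sum to zero. The same is then true for $wy$ with $w\in\Gamma$. By Lemma \ref{lem:diag}, $q(wy-E)>0$ unless $wy=E$. As $\Gamma$ is finite, there is $\eps>0$ such that $q_\eps=q-\eps|\cdot|^2$ satisfies $q_\eps(wy-E)\ge0$ for all $w\in\Gamma$.

Write $q_\eps(\beta)=\la T\beta,\beta\ra$, where $T=\frac12\pi^2_{14}-\pi^2_7-\eps\,\id$. This operator is symmetric, commutes with $G_2$ and preserves $\hh$. Applying Lemma \ref{lem:orbit} to $x=TE$, we get
\[
q_\eps(E'-E)=q_\eps(y)+q_\eps(E)-2\la TE,gy\ra\ge\min_{w\in\Gamma}q_\eps(wy-E)\ge0.
\]
Hence $q(E'-E)\ge\eps|E'-E|^2>0$.
\end{proof}

\begin{remark}\label{rem:four}
Let $E,E'\in\hh$ have angles $(a,-a,0)$ and $(a+t,-a+t,-2t)$, and put $v=v(E)=\cos^{-2}a$. Then $E'-E=t(v,v,-2)+O(t^2)$, so
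\[
q(E'-E)=v(4-v)t^2+O(t^3).
\]
If $v>4$, this is negative for small $t\ne0$. Thus Proposition \ref{prop:chord} (2) fails for every constant larger than $4$.
\end{remark}

\end{document}
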